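\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\dT}{\mathsf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fail}{\textnormal{\textsc{fail}}}
\newcommand{\Center}{\textnormal{\textsc{Center}}}

\begin{document}
\title{Summary Statistics Knockoffs beyond Gaussian Features:\\ Lossless Inference with Family-wise Error Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knockoff methods for summary statistics owe their finite-sample guarantees to Gaussian features, yet they are applied to discrete genotypes. We remove the Gaussian assumption for case-control studies. Suppose that control genotypes follow a known hidden Markov model with probabilities bounded below, and that the disease follows a logistic model with any number of bounded effects. We give an algorithm that turns the $p$ allele counts of $n$ cases into an $n\times p$ genotype matrix distributed like the real one, up to total variation error $\delta+Cpe^{-cn}$. Its cost is $np$ times powers of $\log n$ and $\log(p/\delta)$. Individual-level knockoff procedures can therefore be run from summary statistics, with finite-sample control of the family-wise error rate (FWER) and, up to this small error, the same power. We also show that the FWER of Gaussian GhostKnockoff can tend to one in this model, and that some restriction on the response is unavoidable. Without one, a valid test has power at most its level plus a constant times the effect size, for every $n$, unless the conditional mean of the tested feature is affine.
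\end{abstract}

\section{Introduction}

A genetic variant can be associated with a disease merely because it is inherited together with a causal variant. Testing conditional independence, given all other variants, removes such associations. As very many variants are tested together, confirmatory studies also require control of the family-wise error rate (FWER), the probability of any false discovery.

Classical corrections such as that of \citet{holm} need a valid $p$-value for each hypothesis, which is difficult to obtain when variants outnumber individuals. Knockoffs \citep{bc15,candes} use synthetic negative controls instead, and can be combined with FWER filters \citep{janson,ren}. Genotypes are commonly described by a hidden Markov model (HMM) \citep{scheet}, for which \citet{sesia} constructed exact knockoffs. Their construction needs the genotypes of every individual.

Most large studies release only summary statistics. GhostKnockoff \citep{he} handles this situation by sampling knockoff copies of $Z$-scores. \citet{yu} combined it with multiple knockoffs \citep{gimenez} to control FWER, \citet{chu} treated groups of variants, and \citet{chen} added penalized regression. The finite-sample theory of these methods assumes Gaussian features, and their use on genotypes is an approximation. An analyst must therefore choose between a realistic genotype model and the data that are available.

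In this article, we show that no such choice is needed under the logistic model. There the allele counts of the cases are sufficient, so genotypes drawn given these counts are as good as the real ones. This reduction is classical \citep{halmos} and underlies co-sufficient sampling \citep[see][]{bj}. The obstacle is computation, since passing to sufficient statistics can turn an easy problem into an intractable one \citep{bresler,montanari}. Here one must sample $n$ HMMs subject to $p$ exact constraints on their sum. This is inference in a collective graphical model \citep{sheldon11}, which is NP-hard in general, even on trees \citep{sheldon13}. It has been approached by Gibbs sampling and by Gaussian or entropic approximations \citep{sheldon11,liu,singh}. We know of no earlier efficient sampler with an accuracy guarantee when $n$ is large and $p$ is much larger. We give one whose cost is nearly the size of its output (Theorem \ref{main}). It rests on a stability theorem for conditioned HMMs with constants free of both $n$ and $p$ (Theorem \ref{stable}). We also determine when the restriction on the response can be dropped (Theorem \ref{imposs}).

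Section \ref{method} states the main result and the resulting FWER procedure. Section \ref{comp} describes the sampler and its cost. Section \ref{limits} contains the negative results, and Section \ref{disc} discusses what remains open. Proofs are in the appendices.

\section{Methodology}\label{method}

\subsection{Problem Statement}

Let $X\in\{0,\ldots,q\}^p$ be the features, with $q=1$ for haplotypes and $q=2$ for genotypes, and let $Y\in\{0,1\}$ be the disease status. We test
\[
H_j:\ Y\perp X_j\mid X_{-j},\qquad j=1,\ldots,p.
\]
Write $P$ and $Q$ for the laws of $X$ among controls and cases. The law $P$ is known and has full support. Then $H_j$ holds exactly when $Q(x)/P(x)$ does not depend on $x_j$. Controls carry no information about $Q$ and can be simulated, so we consider only the cases $x_1,\ldots,x_n$, which are i.i.d.\ from $Q$. We observe their allele counts
\[
S=\sum_{i=1}^n x_i .
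\]
In a study of total size $N$, the sample covariance of $X_j$ and $Y$ is $(S_j-n\bar x_j)/N$. Hence $S$ is determined by the $Z$-scores of Pearson's correlations together with the sample sizes, means and variances.

The logistic model $\operatorname{logit}\PP(Y=1\mid X=x)=a+\theta^\dT x$ is equivalent to $Q=P_\theta$, where
\begin{equation}\label{tilt}
P_\theta(x)\propto P(x)\exp(\theta^\dT x).
\end{equation}
Under this model, $H_j$ says that $\theta_j=0$. No sparsity of $\theta$ is assumed.

An HMM consists of a Markov chain $U_1,\ldots,U_p$ on $\{1,\ldots,K\}$ and emissions $X_j$ that are independent given the chain, with the law of $X_j$ depending only on $U_j$. Its parameters may vary with $j$. We call it \emph{$\varepsilon$-regular} if all initial, transition and emission probabilities are at least $\varepsilon$. In particular, $K$ and $q+1$ are at most $1/\varepsilon$. The model of \citet{scheet} is regular when its parameters stay away from the boundary.

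\subsection{Ghost Genotypes}

By (\ref{tilt}), the law of the $n\times p$ case matrix given $S=s$ is free of $\theta$. We denote it by $P^{\otimes n}(\cdot\mid s)$ and call a draw from it a matrix of \emph{ghost genotypes}. If $S$ comes from $P_\theta$, the ghost genotypes have unconditional law $P_\theta^{\otimes n}$. Our main result shows that they can be generated efficiently. Cost is measured in real arithmetic operations, evaluations of elementary functions and uniform random draws.

\begin{theorem}\label{main}
For all $\varepsilon,B>0$ there are constants $c,C>0$ with the following property. Let $n,p\ge1$ and $0<\delta<1/2$, and let $P$ be an $\varepsilon$-regular HMM. Given $s\in\{0,\ldots,qn\}^p$, Algorithm \ref{sampler} uses at most
\[
C\,np\,\log^4(2n)\log^2(p/\delta)
\]
operations. Its output $\bX^*$ is either an $n\times p$ matrix or the symbol $\fail$. It can be coupled with $\bX^\circ\sim P^{\otimes n}(\cdot\mid s)$ so that the following hold.
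\begin{itemize}
\item[(a)] For every $s$, we have $\PP(\bX^*\notin\{\bX^\circ,\fail\})\le\delta$.
\item[(b)] If the input is the count vector of $n$ cases from $P_\theta$ with $\|\theta\|_\infty\le B$, then $\PP(\bX^*\ne\bX^\circ)\le\delta+Cpe^{-cn}$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:main}. Part (a) gives error control for all $n$, $p$ and $\theta$. Part (b) shows that power is preserved once $n$ exceeds a constant multiple of $\log(p/\delta)$.

\subsection{Inference with FWER Control}

An $M$-knockoff sampler for $P$ generates $\widetilde X^1,\ldots,\widetilde X^M$ from $\widetilde X^0=X$. When $X\sim P$, their joint law must be invariant under permutations of the $M+1$ versions of any one coordinate \citep{gimenez}. For an HMM, a simple example is to draw the hidden path given $X$ and then draw $M$ new sets of emissions. Importance scores $I_j^m$ may be any functions of the augmented data that are permuted along with the versions, such as absolute lasso coefficients. Algorithm \ref{filter} applies the filter of \citet{yu} to such scores.

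\begin{algorithm}[t]
\caption{FWER filter with ghost genotypes}\label{filter}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Counts $s$, the HMM $P$, a level $\alpha\in(0,1)$, and $0<\delta<\min(\alpha,1/2)$.
\STATE With probability $\delta/\alpha$, return $\emptyset$.
\STATE Obtain $\bX^*$ from Algorithm \ref{sampler}. If $\bX^*=\fail$, return $\emptyset$.
\STATE Draw $M=\lceil1/\alpha\rceil-1$ knockoff copies of each row and compute the scores $I_j^m$.
\STATE Set $\kappa_j=\arg\max_m I_j^m$, breaking ties at random, and $\tau_j=I_j^{\kappa_j}-\operatorname{median}_{m\neq\kappa_j}I_j^m$.
\STATE Order the features by decreasing $\tau_j$, breaking ties by index.
\STATE \textbf{Output:} The longest initial segment of this order on which $\kappa_j=0$.
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, take any selection procedure for individual-level data. Run it on $\bX^*$, selecting nothing if $\bX^*=\fail$.
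\begin{itemize}
\item[(a)] For every $\theta\in\mathbb R^p$, its FWER, $k$-FWER and false discovery rate exceed their values on the real data by at most $\delta$.
\item[(b)] If $\|\theta\|_\infty\le B$, the law of its selected set is within $\delta+Cpe^{-cn}$ in total variation of the law on the real data.
\end{itemize}
Moreover, Algorithm \ref{filter} has FWER at most $\alpha$ for all $n$, $p$ and $\theta\in\mathbb R^p$.
\end{corollary}

\begin{rmk}
The guarantees of \citet{yu} and \citet{chen} allow any response model and require Gaussian features. Corollary \ref{cor} allows HMM genotypes and requires the logistic model. Section \ref{limits} shows that one cannot have both freedoms. Part (b) also compares our procedure with an analyst who holds all the genotypes, and shows that this analyst has essentially no advantage. The proof does not need identically distributed cases. Each case may have its own known regular HMM, as when counts are pooled over cohorts of different ancestry with a common $\theta$.
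\end{rmk}

\section{Computational Strategy}\label{comp}

\subsection{Efficient Generation of Ghost Genotypes}

Direct methods are too slow. Rejection sampling succeeds with probability at most $(C/\sqrt n)^p$, and dynamic programming over hidden occupation counts has order $n^{K-1}$ states per site. We will instead run a particle method in which each particle is a whole sample of $n$ hidden paths. Standard mixing bounds for such a method deteriorate exponentially in $n$. We remove this dependence by first tilting the model towards the observed counts.

An \emph{$\varepsilon$-array} of length $L$ consists of $n$ independent $\varepsilon$-regular HMMs on the sites $1,\ldots,L$. These rows share $K$ and $q$, but may have different parameters. Let $\bU_j\in\{1,\ldots,K\}^n$ be the hidden column at site $j$, and let $S_j$ be the sum of the emissions there. For $s\in\{0,\ldots,qn\}^L$, put
\[
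E_{t,u}=\{S_j=s_j\text{ for all }t\le j<u\}.
\]
The array is \emph{centered at $s$} if $\|\EE S-s\|_\infty\le1$. \emph{Tilting} by $\vartheta\in\mathbb R^L$ multiplies its joint law by $\exp(\vartheta^\dT S)$ and renormalizes. This leaves the conditional law given $S=s$ unchanged. Matching means by tilting is the usual saddlepoint device, and \citet{singh} use a tilt of this kind as an approximation to the conditional law.

\begin{lemma}\label{center}
Consider an $\varepsilon$-array of length $L$, and let $b>0$.
\begin{itemize}
\item[(i)] Its tilt by any $\|\vartheta\|_\infty\le b$ is an $\varepsilon'$-array, with $\varepsilon'=\min(\varepsilon^3,\varepsilon e^{-qb})$.
\item[(ii)] There is $c_\varepsilon>0$ such that, if $\|\EE S-s\|_\infty\le c_\varepsilon n$, then $\EE_\vartheta S=s$ for some $\|\vartheta\|_\infty\le1$.
\item[(iii)] If $\EE_\vartheta S=s$ for some $\|\vartheta\|_\infty\le b$, then projected gradient descent finds a centering tilt in the same box in $O_{\varepsilon,b}(nL\log(2nL))$ operations.
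\end{itemize}
\end{lemma}

The routine $\Center(b)$ runs the descent in (iii) for the stated number of operations, and reports failure if the result is not centered. The next theorem explains the benefit of centering.

\begin{theorem}\label{stable}
For every $\varepsilon>0$ there are $R,c>0$ such that the following holds for all $n$ and $L$. Consider an $\varepsilon$-array centered at $s$. Put $\ell=\lceil\log^2(2n)\rceil$ and
\[
V_{t,u}(h)=\frac{\PP(E_{t,u}\mid\bU_t=h)}{\PP(E_{t,u}\mid E_{1,t})},\qquad 1\le t<u\le L+1 .
\]
Then, for every hidden column $h$,
\begin{itemize}
\item[(i)] $V_{t,u}(h)\le R$;
\item[(ii)] $\PP(\bU_t=h\mid S=s)\le R\,\PP(\bU_t=h)$;
\item[(iii)] $|V_{t,u}(h)-V_{t,L+1}(h)|\le Re^{-ck}$ whenever $u=t+k\ell$ for an integer $k\ge1$.
\end{itemize}
\end{theorem}

Thus conditioning on all $L$ counts raises the probability of any hidden column by at most a constant factor. A Gaussian approximation of the whole vector $S$ is not available here, since $L$ is unrestricted. The proof, in Appendix \ref{app:stable}, uses one only on blocks of $\ell$ sites. It shows that the transfer operator across each block is uniformly close to rank one. Products of such operators contract, so the approximation errors do not accumulate.

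Part (i) is the hypothesis of a known bound for the conditional sequential Monte Carlo (cSMC) kernel of \citet{adh}. We use the following statement.

\medskip
\noindent\textbf{The cSMC bound} \citep[Theorems 1 and 3]{alv}. \emph{Let $\pi$ be the law of a finite Markov chain $\bU_1,\ldots,\bU_L$ reweighted by $\prod_jG_j(\bU_j)$, where $G_j>0$. Suppose that, for all $t<u$, the function $h\mapsto\EE[\prod_{t\le j<u}G_j(\bU_j)\mid\bU_t=h]$ is at most $R$ times its mean under the law of $\bU_t$ reweighted by $\prod_{j<t}G_j(\bU_j)$. Then there are $C_R,\eta_R>0$, depending only on $R$, such that $k$ sweeps of cSMC with $\lceil C_RL\rceil$ particles and multinomial resampling, from any initial path, give a law within $(1-\eta_R)^k$ of $\pi$ in total variation.}
\medskip

We take $G_j(h)=\PP(S_j=s_j\mid\bU_j=h)$. Applied to all sites at once, this bound gives a cost quadratic in $p$. Theorem \ref{stable}(iii) lets us work on short overlapping windows instead, as in Algorithm \ref{sampler}.

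\begin{algorithm}[t]
\caption{Efficient generation of ghost genotypes}\label{sampler}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Counts $s$, the HMM $P$, and $n,\varepsilon,B,\delta$.
\STATE Set $k=\lceil C\log(p/\delta)\rceil$, with $C=C(\varepsilon,B)$ large, and $\Lambda=k\ell$.
\STATE Apply $\Center(B+1)$ to the array of $n$ copies of $P$. Return $\fail$ if it fails. Otherwise call the centered array $\mathcal A$.
\FOR{$t=1,\,1+\Lambda,\,1+2\Lambda,\ldots$ with $t\le p$}
\STATE Set $u=\min(t+2\Lambda,p+1)$. Restrict $\mathcal A$ to the sites $t\le j<u$, starting its rows from the sampled column $\bU_{t-1}$ if $t>1$.
\STATE Apply $\Center(1)$ to this window. Return $\fail$ if it fails.
\STATE Run $k$ cSMC sweeps with $O(\Lambda)$ particles on the centered window. Keep the hidden columns at sites $j<t+\Lambda$.
\ENDFOR
\STATE Independently for each $j$, draw the $n$ emissions given $\bU_j$ and $S_j=s_j$.
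\STATE \textbf{Output:} The matrix $\bX^*$ of these emissions.
\end{algorithmic}
\end{algorithm}

\subsection{Evaluation of Computational Efficiency}\label{cost}

In a sweep, each particle makes one transition and evaluates one $G_j$ at each site. A transition costs $O(n)$, and resampling is linear in the number of particles. The value $G_j(h)$ is a coefficient of a product of $n$ polynomials of degree $q$. Multiplying them along a binary tree with the fast Fourier transform costs $O(n\log^2(2n))$. The same tree gives the draw in step 9, by splitting the total $s_j$ from the root downwards.

Each site lies in at most two windows. All sweeps together therefore cost
\[
O\bigl(p\cdot k\cdot\Lambda\cdot n\log^2(2n)\bigr)=O\bigl(np\log^4(2n)\log^2(p/\delta)\bigr).
\]
The calls to $\Center$ cost $O(np\log(2np))$ in total, which is within this bound.

\section{Limits of Summary Statistics}\label{limits}

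\subsection{Gaussian Knockoff Copies}

One might expect the central limit theorem to justify Gaussian knockoff copies in large samples. It does not, even in the logistic model with three features. Consider binary variables with
\begin{equation}\label{example}
\PP(X=x,Y=y)\propto\exp\bigl[x_2\{J(x_1+x_3)-1\}+y\{\beta(x_1+x_3)-1\}\bigr].
\end{equation}
The controls follow a Markov chain and $\theta=(\beta,0,\beta)$, so $H_2$ is true.

\begin{proposition}\label{gauss}
Apply the procedure of \citet{yu} at level $0.05$ to i.i.d.\ data from (\ref{example}), using the true means, variances and correlation matrix. For every small $\beta>0$ and all sufficiently small $J>0$, its FWER tends to one as the sample size grows. The same holds for regular HMMs obtained by adding a small amount of emission noise to the control law.
\end{proposition}

\subsection{Unrestricted Responses}

The model-X framework makes no assumption on $Y$ given $X$. We now ask whether any method based on $S$ can retain this property. Call a possibly randomized test $\varphi(S)$ \emph{model-free at level $\alpha$} if $\EE_Q\varphi\le\alpha$ for every case law $Q$ that satisfies $H_j$. A procedure with model-free FWER control gives such a test for each $j$.

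\begin{theorem}\label{imposs}
Let $P$ be any law on $\{0,\ldots,q\}^p$ with full support. Fix $j$ and $B>0$, and put $m(x_{-j})=\EE_P(X_j\mid X_{-j}=x_{-j})$.
\begin{itemize}
\item[(a)] If $m$ is not affine, there is $C=C(P,B)$ such that, for every $n$, every model-free test at level $\alpha$ satisfies
\[
\EE_{P_\theta}\varphi(S)\le\alpha+C|\theta_j|\qquad\text{whenever }\|\theta\|_\infty\le B.
\]
\item[(b)] If $m$ is affine, there is a model-free test at level $\alpha$ whose power tends to one whenever $\sqrt n|\theta_j|\to\infty$ and $\|\theta\|_\infty\le B$. With individual-level data, such a test exists for every $P$.
\end{itemize}
\end{theorem}

Both results are proved in Appendix \ref{app:neg}. Case (a) already arises in the simplest models of linkage. At an interior site of a stationary binary Markov chain, $m$ is a logistic function of $x_{j-1}+x_{j+1}$. It is affine only if the sites are independent or the allele frequency is exactly $1/2$. Otherwise, no sample size makes a small effect detectable.

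The reason is that an interaction between neighbouring variants can reproduce the allele frequencies of a direct effect. This is the reverse of the phantom epistasis described by \citet{campos}. Unlike the hardness theorem of \citet{shah}, it applies to a known law on a finite set.

\section{Discussions}\label{disc}

Under the logistic model with regular HMM genotypes, allele counts can replace individual data at a nearly linear computational cost. This carries the finite-sample guarantees and the power of individual-level knockoffs over to summary statistics. Theorem \ref{imposs} shows that a comparable result for unrestricted responses is impossible.

Several limitations remain. The results are theoretical, and we have not implemented the sampler. Its constants depend on $\varepsilon$ and $B$, and those given by the proof are very large for tightly linked variants. As in other model-X methods, the control law is treated as known. We also assume independent cases and exact counts, so covariate-adjusted scores and overlapping cohorts are not covered. Finally, marginal scores are generally not sufficient for quantitative traits, and these will need a different approach.

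\begin{thebibliography}{99}\small
\bibitem[Andrieu et~al.(2010)]{adh} Andrieu, C., Doucet, A. and Holenstein, R. (2010). Particle Markov chain Monte Carlo methods. \emph{J. R. Stat. Soc. B}, 72, 269--342.
\bibitem[Andrieu et~al.(2018)]{alv} Andrieu, C., Lee, A. and Vihola, M. (2018). Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. \emph{Bernoulli}, 24, 842--872. Numbering as in arXiv:1312.6432.
\bibitem[Barber and Cand\`es(2015)]{bc15} Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.}, 43, 2055--2085.
\bibitem[Barber and Cand\`es(2018)]{bc18} Barber, R. F. and Cand\`es, E. J. (2018). On the construction of knockoffs in case-control studies. arXiv:1812.11433.
\bibitem[Barber and Janson(2022)]{bj} Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.}, 50, 2514--2544.
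\bibitem[Bresler et~al.(2014)]{bresler} Bresler, G., Gamarnik, D. and Shah, D. (2014). Hardness of parameter estimation in graphical models. \emph{NeurIPS 27}.
\bibitem[Cand\`es et~al.(2018)]{candes} Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B}, 80, 551--577.
\bibitem[Chen et~al.(2024)]{chen} Chen, Z. et al. (2024). Controlled variable selection from summary statistics only? A solution via GhostKnockoffs and penalized regression. arXiv:2402.12724.
\bibitem[Chu et~al.(2023)]{chu} Chu, B. B. et al. (2023). Second-order group knockoffs with applications to GWAS. arXiv:2310.15069.
\bibitem[Combes and Thomas(1973)]{combes} Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34, 251--270.
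\bibitem[de~los Campos et~al.(2019)]{campos} de los Campos, G., Sorensen, D. A. and Toro, M. A. (2019). Imperfect linkage disequilibrium generates phantom epistasis (\& perils of big data). \emph{G3}, 9, 1429--1436.
\bibitem[Gimenez and Zou(2019)]{gimenez} Gimenez, J. R. and Zou, J. (2019). Improving the stability of the knockoff procedure: multiple simultaneous knockoffs and entropy maximization. \emph{AISTATS}.
\bibitem[Halmos and Savage(1949)]{halmos} Halmos, P. R. and Savage, L. J. (1949). Application of the Radon--Nikodym theorem to the theory of sufficient statistics. \emph{Ann. Math. Statist.}, 20, 225--241.
\bibitem[He et~al.(2022)]{he} He, Z. et al. (2022). GhostKnockoff inference empowers identification of putative causal variants in genome-wide association studies. \emph{Nat. Commun.}, 13, 7209.
\bibitem[Holm(1979)]{holm} Holm, S. (1979). A simple sequentially rejective multiple test procedure. \emph{Scand. J. Statist.}, 6, 65--70.
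\bibitem[Janson and Su(2016)]{janson} Janson, L. and Su, W. (2016). Familywise error rate control via knockoffs. \emph{Electron. J. Stat.}, 10, 960--975.
\bibitem[Liu et~al.(2014)]{liu} Liu, L.-P., Sheldon, D. and Dietterich, T. G. (2014). Gaussian approximation of collective graphical models. \emph{ICML}, 1602--1610.
\bibitem[Montanari(2015)]{montanari} Montanari, A. (2015). Computational implications of reducing data to sufficient statistics. \emph{Electron. J. Stat.}, 9, 2370--2390.
\bibitem[Ren et~al.(2023)]{ren} Ren, Z., Wei, Y. and Cand\`es, E. (2023). Derandomizing knockoffs. \emph{J. Amer. Statist. Assoc.}, 118, 948--958.
\bibitem[Scheet and Stephens(2006)]{scheet} Scheet, P. and Stephens, M. (2006). A fast and flexible statistical model for large-scale population genotype data. \emph{Am. J. Hum. Genet.}, 78, 629--644.
\bibitem[Sesia et~al.(2019)]{sesia} Sesia, M., Sabatti, C. and Cand\`es, E. J. (2019). Gene hunting with hidden Markov model knockoffs. \emph{Biometrika}, 106, 1--18.
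\bibitem[Shah and Peters(2020)]{shah} Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.}, 48, 1514--1538.
\bibitem[Sheldon and Dietterich(2011)]{sheldon11} Sheldon, D. and Dietterich, T. G. (2011). Collective graphical models. \emph{NeurIPS 24}.
\bibitem[Sheldon et~al.(2013)]{sheldon13} Sheldon, D., Sun, T., Kumar, A. and Dietterich, T. G. (2013). Approximate inference in collective graphical models. \emph{ICML}, 1004--1012.
\bibitem[Singh et~al.(2020)]{singh} Singh, R., Haasler, I., Zhang, Q., Karlsson, J. and Chen, Y. (2020). Inference with aggregate data: an optimal transport approach. arXiv:2003.13933.
\bibitem[Yu et~al.(2023)]{yu} Yu, C. X., Gu, J., Chen, Z. and He, Z. (2023). Summary statistics knockoffs inference with family-wise error rate control. arXiv:2310.09493.
\end{thebibliography}

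\appendix

\section{Proof of Lemma \ref{center}}

In Appendices A--C, the constants $c,C>0$ and $\lambda\in(0,1)$ depend only on $\varepsilon$ and, where relevant, on $b$ or $B$. They may change from line to line. We first record three standard facts.

\emph{Mixing.} In an $\varepsilon$-regular HMM, two copies of the hidden chain can be coupled with probability at least $\varepsilon$ at each step. All marginal probabilities are also at least $\varepsilon$. Hence
\begin{equation}\label{mix}
\left|\frac{\PP(U_t=a,U_u=a')}{\PP(U_t=a)\PP(U_u=a')}-1\right|\le C\lambda^{u-t},\qquad t\le u .
\end{equation}

\emph{Covariances.} The covariance matrix $\Gamma$ of the emissions satisfies
\begin{equation}\label{tame}
cI\preceq\Gamma\preceq CI,\qquad|\Gamma_{jk}|\le C\lambda^{|j-k|}.
\end{equation}
The lower bound holds because, given the hidden path, the emissions are independent with variances at least $\varepsilon^2$. The decay follows from the coupling and implies the upper bound. The same argument applies to $(X_t,\ldots,X_{u-1})$ given $U_t$, $U_u$ or both, because the conditioned chain on these sites has transition probabilities at least $\varepsilon^2$. Convex combinations preserve (\ref{tame}).

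\emph{Inverses.} Any symmetric matrix satisfying (\ref{tame}) has
\begin{equation}\label{inv}
|(\Gamma^{-1})_{jk}|\le C\lambda^{|j-k|}.
\end{equation}
We use the argument of \citet{combes}. Let $D=\operatorname{diag}(e^{\gamma j})$. The absolute row and column sums of $D\Gamma D^{-1}-\Gamma$ are at most $C\sum_{d\ge0}\lambda^d(e^{|\gamma|d}-1)$. This is at most $c/2$ for a small fixed $|\gamma|>0$. Thus $\|D\Gamma^{-1}D^{-1}\|\le2/c$, and using both signs of $\gamma$ gives (\ref{inv}).

\begin{proof}[Proof of Lemma \ref{center}]
(i) Tilting acts on each row separately. For one row, put
\[
g_j(a)=\EE(e^{\vartheta_jX_j}\mid U_j=a),\qquad r_j(a)=\EE\bigl(e^{\sum_{k>j}\vartheta_kX_k}\mid U_j=a\bigr).
\]
By regularity, each of these functions has minimum at least $\varepsilon$ times its maximum. The tilted row is an HMM whose initial and transition probabilities into site $j$ are reweighted by $g_jr_j$. They are therefore at least $\varepsilon^3$. Its emission probabilities are reweighted by $e^{\vartheta_jx}$, and are at least $\varepsilon e^{-qb}$.

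(ii) The map $\vartheta\mapsto\EE_\vartheta S/n$ has Jacobian $\Gamma(\vartheta)=\operatorname{Cov}_\vartheta(S)/n$. By (i) and (\ref{inv}), $\|\Gamma(\vartheta)^{-1}\|_{\infty\to\infty}\le C_1$ for $\|\vartheta\|_\infty\le2$. Take $c_\varepsilon=1/C_1$. The solution of
\[
\dot\vartheta=\Gamma(\vartheta)^{-1}(s-\EE S)/n,\qquad\vartheta(0)=0,
\]
stays in the unit box up to time one. At that time $\EE_\vartheta S=s$.

(iii) The stated tilt minimizes $n^{-1}(\log\EE e^{\vartheta^\dT S}-\vartheta^\dT s)$, whose Hessian lies between $cI$ and $CI$ on the box. Projected gradient descent from zero contracts the Euclidean distance to the minimizer by a fixed factor at each step. The initial distance is at most $b\sqrt L$. After $O(\log(2nL))$ steps, the gradient $(\EE_\vartheta S-s)/n$ has norm at most $1/n$. Each gradient costs $O(nL)$ by the forward--backward recursion.
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{app:stable}

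Here $o(1)$ denotes a quantity bounded by a function of $n$ and $\varepsilon$ alone that tends to zero as $n\to\infty$. We repeatedly use that $n^C\lambda^\ell=o(1)$.

Fix a block $W=\{t,\ldots,u-1\}$ with $u=t+\ell$. If $u=L+1$, add an independent uniform hidden column at site $u$. Given $(\bU_t,\bU_u)=(h,h')$, the rows remain independent. Put
\begin{equation}\label{mom}
\mu=\frac{\EE(S_W\mid h,h')-s_W}{\sqrt n},\qquad\Gamma=\frac{\operatorname{Cov}(S_W\mid h,h')}{n}.
\end{equation}

\begin{lemma}\label{llt}
Uniformly in $h$ and $h'$,
\[
\PP(E_{t,u}\mid h,h')=(2\pi n)^{-\ell/2}(\det\Gamma)^{-1/2}\bigl\{e^{-\mu^\dT\Gamma^{-1}\mu/2}+o(1)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the conditional characteristic function of $S_W-\EE(S_W\mid h,h')$. By Fourier inversion, the probability equals
\[
(2\pi)^{-\ell}\int_{[-\pi,\pi]^\ell}\psi(\xi)e^{i\sqrt n\,\xi^\dT\mu}\,d\xi .
\]
Given all hidden states, the emissions are independent, and each has mass at least $\varepsilon$ at both $0$ and $1$. Hence $|\psi(\xi)|\le e^{-cn|\xi|^2}$ on the cube.

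For $|\xi|\le n^{-2/5}$, the inner product of $\xi$ with a centered row is at most $q\sqrt\ell|\xi|$ in absolute value. Taylor expansion in each row gives
\[
\log\psi(\xi)=-\tfrac n2\,\xi^\dT\Gamma\xi+O(\ell^{3/2}n^{-1/5}).
\]
Now replace $\psi$ by $e^{-n\xi^\dT\Gamma\xi/2}$ and the cube by $\mathbb R^\ell$. The resulting integral is the main term. The error is at most
\[
o(1)(2\pi n)^{-\ell/2}(\det\Gamma)^{-1/2}+C^\ell e^{-cn^{1/5}} .
\]
The second term is absorbed by the first, since $(2\pi n)^{\ell/2}(\det\Gamma)^{1/2}\le e^{C\log^3(2n)}$.
\end{proof}

Define the transfer kernel of the block by
\[
T(h,h')=\frac{\PP(E_{t,u},\,\bU_u=h'\mid\bU_t=h)}{\PP(\bU_u=h')}.
\]

\begin{lemma}\label{rank}
If the array is centered, there are $z>0$ and positive functions $f,g\le C$ such that
\[
\sup_{h,h'}|T(h,h')/z-f(h)g(h')|=o(1),\qquad\EE\log f(\bU_t)\ge-C,\qquad\EE\log g(\bU_u)\ge-C .
\]
\end{lemma}

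\begin{proof}
For $\sigma,\omega\in\{0,1\}$, define $\mu^{\sigma\omega}$ and $\Gamma^{\sigma\omega}$ as in (\ref{mom}), but condition on $\bU_t=h$ only if $\sigma=1$, and on $\bU_u=h'$ only if $\omega=1$. Interpolate bilinearly to $(\sigma,\omega)\in[0,1]^2$. Every interpolated $\Gamma$ satisfies (\ref{tame}) and (\ref{inv}). Subscripts $\sigma,\omega$ will denote derivatives, and we number the sites of $W$ by $1,\ldots,\ell$.

Consider one row. By Bayes' rule and (\ref{mix}), conditioning on the left endpoint changes the law of the emissions from site $j$ onwards by at most $C\lambda^j$ in total variation. This holds whether or not the right endpoint is given. Likewise, conditioning on the right endpoint changes the law up to site $j$ by at most $C\lambda^{\ell-j}$. In particular, with (\ref{tame}),
\[
|(\Gamma_\sigma)_{jk}|\le C\min\{\lambda^{\min(j,k)},\lambda^{|j-k|}\}\le C\lambda^{(j+k)/3}.
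\]
After enlarging $\lambda$, we obtain
\begin{equation}\label{ends}
\begin{aligned}
|(\mu_\sigma)_j|&\le C\sqrt n\,\lambda^j,&\qquad|(\Gamma_\sigma)_{jk}|&\le C\lambda^{j+k},\\
|(\mu_\omega)_j|&\le C\sqrt n\,\lambda^{\ell-j},&|(\Gamma_\omega)_{jk}|&\le C\lambda^{2\ell-j-k}.
\end{aligned}
\end{equation}
By bilinearity, the mixed derivatives obey both lines of (\ref{ends}). Their entries are therefore $O(\sqrt n\lambda^{\ell/2})$.

Let $F=\log\det\Gamma+\mu^\dT\Gamma^{-1}\mu$ and $w=\Gamma^{-1}\mu$. Since $\|\mu\|_\infty\le q\sqrt n$, we have $\|w\|_\infty\le C\sqrt n$. Differentiation gives
\begin{align*}
F_{\sigma\omega}={}&\operatorname{tr}(\Gamma^{-1}\Gamma_{\sigma\omega})+2w^\dT\mu_{\sigma\omega}-w^\dT\Gamma_{\sigma\omega}w\\
&-\operatorname{tr}(\Gamma^{-1}\Gamma_\sigma\Gamma^{-1}\Gamma_\omega)+2(\mu_\sigma-\Gamma_\sigma w)^\dT\Gamma^{-1}(\mu_\omega-\Gamma_\omega w).
\end{align*}
Each term in the first line contains a mixed derivative. By (\ref{inv}) and (\ref{ends}), each summand in the second line contains a factor $\lambda^j\lambda^{|j-k|}\lambda^{\ell-k}\le\lambda^\ell$. Thus $|F_{\sigma\omega}|\le Cn\ell^4\lambda^{\ell/2}=o(1)$. Integrating over the square yields
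\begin{equation}\label{split}
F^{11}-F^{00}=(F^{10}-F^{00})+(F^{01}-F^{00})+o(1).
\end{equation}
Here $F^{10}$ depends only on $h$, and $F^{01}$ only on $h'$. Set
\[
f=e^{-(F^{10}-F^{00})/2},\qquad g=e^{-(F^{01}-F^{00})/2},\qquad z=(2\pi n)^{-\ell/2}e^{-F^{00}/2}.
\]

By (\ref{ends}), both first derivatives of $\log\det\Gamma$ are bounded. The four determinants therefore agree up to a constant factor. Centering gives $|\mu^{00}|^2\le\ell/n\le C$. It follows that $f\le C$ and $-\log f\le C+C|\mu^{10}|^2$. Because the rows are independent,
\[
\EE|\mu^{10}|^2=|\mu^{00}|^2+\frac1n\sum_{j=1}^\ell\operatorname{Var}\{\EE(S_j\mid\bU_t)\}\le C+C\sum_{j\ge1}\lambda^{2j}\le C .
\]
This proves the assertions about $f$. Those about $g$ follow in the same way.

Finally, (\ref{mix}) gives $T(h,h')=\PP(E_{t,u}\mid h,h')\{1+O(\lambda^\ell)\}^n$. The last factor is $1+o(1)$. Lemma \ref{llt}, the comparison of determinants and (\ref{split}) now give $T/z=fg+o(1)$.
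\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For general $t\le u$, put
\[
\Phi_{t,u}(h)=\PP(E_{t,u}\mid\bU_t=h),\qquad\Psi_t(h)=\PP(E_{1,t}\mid\bU_t=h).
\]
Let $\langle\cdot\rangle$ denote expectation under the unconditional law of the relevant hidden column. By the Markov property,
\begin{equation}\label{ratios}
V_{t,u}=\frac{\Phi_{t,u}\langle\Psi_t\rangle}{\langle\Phi_{t,u}\Psi_t\rangle},\qquad
\frac{\PP(\bU_t=h\mid S=s)}{\PP(\bU_t=h)}=\frac{\Phi_{t,L+1}(h)\Psi_t(h)}{\langle\Phi_{t,L+1}\Psi_t\rangle}.
\end{equation}
Neither expression changes when $\Phi$ or $\Psi$ is multiplied by a constant.

\emph{Reduction to whole blocks.} To study $\Phi_{t,u}$, we may delete the sites from $u$ onwards and append dummy sites. These have independent uniform hidden states and emissions, and their target counts are integers nearest to the mean. This preserves regularity, centering and the law of $\bU_t$, and only multiplies $\Phi_{t,u}$ by a constant. Prepending dummy sites does the same for $\Psi_t$. We may thus assume that there is a positive whole number of blocks on each side of $t$. For (iii), we delete nothing and append the dummy sites after $L$.

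\emph{Large $n$.} Take $(T,z,f,g)$ from Lemma \ref{rank} for each block, and let $f^+$ be the function $f$ of the next block. By Jensen's inequality, there are constants $0<c_0\le1\le C_0$ with
\[
f,g\le C_0,\qquad\langle f\rangle,\ \langle g\rangle,\ \langle gf^+\rangle\ge c_0 .
\]
Put $r=c_0/(6C_0)$. Call a nonnegative function $\phi$ at the right end of a block \emph{admissible} if $\phi\equiv1$ or $\|\phi-f^+\|_\infty\le r$. Such a function has $\|\phi\|_\infty\le2C_0$ and $\langle g\phi\rangle\ge c_0/2$. With $e=T/z-fg$, define
\[
(\mathcal N\phi)(h)=\frac{\langle T(h,\cdot)\phi\rangle}{z\langle g\phi\rangle}=f(h)+\Bigl\langle e(h,\cdot)\,\frac{\phi}{\langle g\phi\rangle}\Bigr\rangle .
\]
On admissible functions, the map $\phi\mapsto\phi/\langle g\phi\rangle$ is bounded and $C$-Lipschitz in the supremum norm. Since $\|e\|_\infty=o(1)$, there is $n_0(\varepsilon)$ such that, for $n\ge n_0$ and admissible $\phi,\phi'$,
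\begin{equation}\label{contract}
\|\mathcal N\phi-f\|_\infty\le r,\qquad\|\mathcal N\phi-\mathcal N\phi'\|_\infty\le\tfrac12\|\phi-\phi'\|_\infty .
\end{equation}
In particular, $\mathcal N\phi$ is admissible for the preceding block.

Now $\Phi_{u,u}=1$ and $\Phi_{t,u}(h)=\langle T(h,\cdot)\Phi_{t+\ell,u}\rangle$. By induction over the blocks, a multiple $\Phi$ of $\Phi_{t,u}$ lies within $r$ of the function $f$ of the block starting at $t$. The recursion $\Psi_{t+\ell}(h')=\langle\Psi_tT(\cdot,h')\rangle$ has the same form with $f$ and $g$ exchanged. Hence a multiple $\Psi$ of $\Psi_t$ lies within $r$ of the function $g$ of the block preceding $t$. Therefore
\[
\Phi,\Psi\le2C_0,\qquad\langle\Phi\Psi\rangle\ge c_0-3C_0r=c_0/2 .
\]
With (\ref{ratios}), this proves (i) and (ii).

For (iii), the normalized versions of $\Phi_{t,u}$ and $\Phi_{t,L+1}$ arise by applying the same $k$ maps $\mathcal N$ to two admissible functions at site $u$. By (\ref{contract}), they differ by at most $C2^{-k}$. The denominators in (\ref{ratios}) are at least $c_0/2$, so the same bound holds for the two functions $V$.

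\emph{Small $n$.} For $n<n_0$, put $\gamma=\varepsilon^{n_0}$. All transition probabilities of the column chain and all values of $G_j$ lie in $[\gamma,1]$. Each $\Phi_{t,u}$ and $\Psi_t$ then has minimum at least $\gamma^2$ times its maximum, which proves (i) and (ii). Also,
\[
\frac{\Phi_{t,L+1}(h)}{\Phi_{t,u}(h)}=\EE\{\Phi_{u,L+1}(\bU_u)\mid\bU_t=h,\,E_{t,u}\}.
\]
The conditioned chain has transition probabilities at least $\gamma^3$. By coupling, this ratio equals a constant times $1+O((1-\gamma^3)^{u-t})$, uniformly in $h$. Substitution in (\ref{ratios}) gives (iii).
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{main}]
The cost was computed in Section \ref{cost}. By Lemma \ref{center}(i), every array used by the algorithm is regular with a constant depending only on $\varepsilon$ and $B$.

(a) Fix $s$, and assume that step 3 succeeds, since otherwise there is nothing to prove. Let $\pi_u$ be the law of the hidden columns of $\mathcal A$ given $E_{1,u}$, and let $\pi=\pi_{p+1}$. As tilting does not affect conditioning on all counts, $\pi$ is also the conditional law of the hidden columns under $P^{\otimes n}$.

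Consider a window $t\le j<u$. The tilt in step 6 does not affect conditioning on $E_{t,u}$. By the Markov property, step 7 therefore targets the law of the window under $\pi_u$, given the columns before $t$. Theorem \ref{stable}(i) and the cSMC bound show that its error is at most $e^{-ck}$.

If $u=p+1$, this target is the conditional law under $\pi$. Otherwise put $v=t+\Lambda$, so that $u=v+k\ell$. The laws of $(\bU_1,\ldots,\bU_v)$ under $\pi_u$ and $\pi$ have densities $V_{v,u}(\bU_v)$ and $V_{v,p+1}(\bU_v)$ with respect to their law under $\pi_v$. By Theorem \ref{stable}(iii), they are within $Re^{-ck}$ in total variation. The mean distance between two conditional laws is at most twice the distance between the joint laws. Hence the two conditional laws of the retained columns, given the earlier ones, are within $2Re^{-ck}$ on average under $\pi$.

Generate an ideal path with law $\pi$ alongside the algorithm. While the two paths agree and the algorithm has not failed, couple their next retained columns maximally. The probability of ever disagreeing is at most $p(2R+1)e^{-ck}\le\delta$, by the choice of $k$. Given the hidden path and $S=s$, the columns of emissions are independent with the laws in step 9. We can therefore use the same emissions for both paths when they agree. This defines $\bX^\circ$ and proves (a).

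(b) We may assume that $n$ exceeds a large constant, since otherwise the bound is trivial. The array of $n$ copies of $P_\theta$ is regular. By Hoeffding's inequality, its observed counts satisfy the hypothesis of Lemma \ref{center}(ii) except with probability $2pe^{-cn}$. They are then the mean of a tilt of $P^{\otimes n}$ in the box of radius $B+1$, so step 3 succeeds.

Fix such counts $s$. Let $c_1$ be the constant of Lemma \ref{center}(ii) for $\mathcal A$. Step 6 succeeds in the first window, as $c_1n\ge1$. It succeeds in a later window if
\begin{equation}\label{ok}
|\EE_{\mathcal A}(S_j\mid\bU_{t-1})-s_j|\le c_1n\qquad\text{for all }t\le j<u .
\end{equation}
Under $\mathcal A$, each conditional expectation in (\ref{ok}) is a sum of $n$ independent terms in $[0,q]$, with mean within one of $s_j$. Each inequality thus fails with probability at most $2e^{-cn}$. By Theorem \ref{stable}(ii), it fails along the ideal path with probability at most $2Re^{-cn}$. There are at most $2p$ inequalities. If all of them hold and the coupling does not disagree, then $\bX^*=\bX^\circ$.
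\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By sufficiency, $\bX^\circ\sim P_\theta^{\otimes n}$. Each listed error rate is the expectation of a loss in $[0,1]$ that vanishes on the empty set. Parts (a) and (b) thus follow from the coupling in Theorem \ref{main}.

Now run steps 4--7 of Algorithm \ref{filter} on $\bX^\circ$. The joint law of a row and its knockoff copies is their law under $P$, reweighted by $e^{\theta^\dT x}$. This weight involves no null coordinate, so the versions of each null coordinate remain exchangeable, as in \citet{bc18}. Permuting them leaves every $\tau_j$ unchanged. Each null $\kappa_j$ is therefore uniform on $\{0,\ldots,M\}$ given $(\tau_1,\ldots,\tau_p)$, as in Lemma 1 of \citet{yu}.

A false rejection requires $\kappa_j=0$ for the first null feature in the order. This has probability $1/(M+1)\le\alpha$. Including step 2 and using (a), the FWER of Algorithm \ref{filter} is at most $(1-\delta/\alpha)(\alpha+\delta)\le\alpha$.
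\end{proof}

\section{Proofs of Proposition \ref{gauss} and Theorem \ref{imposs}}\label{app:neg}

\begin{proof}[Proof of Proposition \ref{gauss}]
Let $\Sigma$ be the correlation matrix of $X$, let $\rho$ be the vector of its correlations with $Y$, and put $b=\Sigma^{-1}\rho$. For small $\beta$ and $J$, the matrix $\Sigma$ is close to $I$. Thus $(20/19)\Sigma\succ I$, and the semidefinite program of \citet{yu}, with $M=19$, returns $D=I$. For sample size $N$, the scores and their knockoff copies then satisfy
\[
Z=\sqrt N\rho+O_P(1),\qquad\widetilde Z^m=(I-\Sigma^{-1})Z+O_P(1)=\sqrt N(\rho-b)+O_P(1).
\]
It suffices to show that $0<b_j<2\rho_j$ for all $j$. In that case every $Z_j^2$ exceeds all its knockoff copies with probability tending to one, and the filter rejects all three hypotheses.

The logistic function is strictly convex on the negative half-line. For $0<\beta,J<1/2$, both $\EE(X_2\mid X_1,X_3)$ and $\EE(Y\mid X_1,X_3)$ are therefore an affine function plus a positive multiple of $X_1X_3$. Moreover, $X_2$ and $Y$ are independent given $(X_1,X_3)$. Their residuals after linear regression on $(1,X_1,X_3)$ thus have positive covariance, which gives $b_2>0$.

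By symmetry $b_1=b_3$. Both conditional means increase with $X_1+X_3$, so $\rho_1>0$ and $\Sigma_{12}>0$. At $J=0$ we have $b_1=\rho_1/(1+\Sigma_{13})>0$, and so $b_1>0$ for small $J$. Finally,
\[
\rho_1=(1+\Sigma_{13})b_1+\Sigma_{12}b_2>b_1/2,\qquad\rho_2=b_2+2\Sigma_{12}b_1>b_2 .
\]
The inequalities $0<b_j<2\rho_j$ and $(20/19)\Sigma\succ I$ are strict. They persist when the control law is perturbed slightly and the logistic model is kept.
\end{proof}

\begin{proof}[Proof of Theorem \ref{imposs}]
Constants in this proof depend on $P$ and $B$, but not on $n$.

(a) We may assume that $|\theta_j|$ is small. Since $m$ is not affine, there is a function $w(x_{-j})$ with
\[
\sum w(x_{-j})=0,\qquad\sum w(x_{-j})x_k=0\quad(k\ne j),\qquad\sum w(x_{-j})m(x_{-j})=1 .
\]
Put $d=\EE_{P_\theta}\{X_j-m(X_{-j})\}$, so that $|d|\le C|\theta_j|$, and define
\[
Q(x)=\{P_\theta(x_{-j})+d\,w(x_{-j})\}\,P(x_j\mid x_{-j}).
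\]
For small $|\theta_j|$, this is a probability law with all masses at least $c$. It satisfies $H_j$ and has the same mean vector as $P_\theta$. Also $\|Q-P_\theta\|_1\le C|\theta_j|$.

Identify each law with its generating polynomial in $z_1,\ldots,z_p$, and let $\|\cdot\|_1$ be the sum of the absolute coefficients. The two laws of $S$ are then $Q^n$ and $P_\theta^n$. The difference $\Delta=Q-P_\theta$ and its gradient vanish at $(1,\ldots,1)$. Expanding around this point gives
\[
\Delta=\sum_{k,l}(z_k-1)(z_l-1)\Delta_{kl},\qquad\sum_{k,l}\|\Delta_{kl}\|_1\le C|\theta_j| .
\]
Let $\nu=\prod_k(1+z_k)/2$. The norm $\|(z_k-1)\nu^r\|_1$ is twice the largest mass of the $\mathrm{Bin}(r,1/2)$ law, and so is at most $C/\sqrt{r+1}$. Splitting $\nu^r$ into two factors gives
\[
\|(z_k-1)(z_l-1)\nu^r\|_1\le C/(r+1).
\]
Both $Q$ and $P_\theta$ are mixtures that give a fixed weight $c>0$ to $\nu$. Hence $Q^{i-1}P_\theta^{n-i}$ is a mixture of terms $\nu^r$ times a probability generating polynomial, with $r\sim\mathrm{Bin}(n-1,c)$. Since $\EE(r+1)^{-1}\le1/(cn)$, telescoping gives
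\[
\|Q^n-P_\theta^n\|_1\le\sum_{i=1}^n\|\Delta\,Q^{i-1}P_\theta^{n-i}\|_1\le C|\theta_j| .
\]
As $\EE_Q\varphi\le\alpha$, part (a) follows.

(b) Consider $\sum_{i=1}^n\{x_{ij}-m(x_{i,-j})\}$. Under every case law satisfying $H_j$, its terms are independent, have mean zero and lie in $[-q,q]$. By Hoeffding's inequality, rejecting when its absolute value exceeds $q\sqrt{2n\log(2/\alpha)}$ has level $\alpha$.

Under $P_\theta$, the conditional law of $X_j$ given $X_{-j}$ is tilted by $\theta_j$. Its mean differs from $m$ by at least $c|\theta_j|$, in the direction of the sign of $\theta_j$. The power therefore tends to one when $\sqrt n|\theta_j|\to\infty$. This test is available from individual data for every $P$, and it is a function of $S$ when $m$ is affine.
\end{proof}

\end{document}
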